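\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textbf{#1}}

\begin{document}

\title[Minimal del Pezzo surfaces of degree 1 with conic bundles]
{A short proof of the existence of minimal del Pezzo surfaces of degree 1
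with conic bundles over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimal del Pezzo surfaces of degree 1 with a conic bundle over $\F_q$ come in
seven types. We give a short, computer-free proof of Trip's theorem on the
values of $q$ for which these types occur, in the sharp form due to Karras. All
the surfaces come from a single equation, attached to an elliptic curve with an
odd number of rational points.
\end{abstract}

\maketitle

\section{Introduction}

A smooth, projective, geometrically integral surface $X$ is a del Pezzo surface
if $-K_X$ is ample, and its degree is $K_X^2$. Suppose that $X$ has degree 1
and is defined over $\F_q$, and write $\overline X$ for its base change to
$\Fbar_q$. The isometries of $\Pic(\overline X)$ that fix $K_X$ form the Weyl
group $W(E_8)$. Frobenius acts as such an isometry, and its conjugacy class is
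the \term{type} of $X$. There are 112 conjugacy classes, which we number as
Urabe does \cite{Ura}.

\medskip
\noindent\textbf{The inverse Galois problem in degree 1.}
\textit{Given a type, over which finite fields is it the type of a del Pezzo
surface?}
\medskip

This paper concerns types 1 to 7. They are the types of the minimal surfaces
that carry a conic bundle, and they are distinguished by the degrees of the
points below the singular fibers (Table~\ref{tab:types}).

\subsection{Existing literature}

Every type occurs once $q$ is large, by work of Banwait, Fit\'e and Loughran
\cite{BFL}. The corresponding problem in degree at least 2 was finished by
Loughran and Trepalin \cite{LT}. In degree 1, Trip \cite[Theorem 1.1]{Trip}
proved that type 1 occurs if and only if $q\ge5$, and type 2 if and only if
$q\ge3$. The same theorem says that types 3 and 5 occur for $q\ge4$, type 4 for
$q\ge7$, and types 6 and 7 for all $q$, and that type 3 does not occur for
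$q=2$. Independently, Karras \cite{Kar1} settled 85 types and decided the cases
that this theorem leaves open. He has since completed the solution for all 112
types \cite{Kar2}.

\subsection{Our contribution}

We give a new proof of the following statement.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power. Among del Pezzo surfaces of degree 1 over $\F_q$,
\begin{enumerate}
\item type 1 occurs if and only if $q\ge5$;
\item each of the types 2, 3 and 4 occurs if and only if $q\ge3$;
\item each of the types 5, 6 and 7 occurs for every $q$.
\end{enumerate}
\end{theorem}

This contains every assertion of \cite[Theorem 1.1]{Trip}. The additional cases
are already known from \cite{Kar1}; here they come out of the same argument.

\subsection{Methods in relation to the literature}

Trip starts from a conic bundle with the required singular fibers, provided by
Rybakov \cite{Ryb}. She separates five cases according to its negative curves,
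and removes the unwanted curves by elementary transformations. For types 1, 2
and 4 she then uses Bertini twists, the classification in degree 2, and
computer searches. Those three ingredients also underlie the treatment of the
same types in \cite{Kar1}. For types 3, 5, 6 and 7, Karras \cite{Kar2} blows up
eight points on a cuspidal cubic over $\Fbar_q$ and descends the surface along
an element of $W(E_8)$. A count of parameters covers $q\ge8$, and the smaller
fields are handled by computer.

We write down the surface directly over $\F_q$. We take an elliptic curve $C$
with no rational point of order 2, and build around it a conic bundle with a
prescribed discriminant $\Delta$. After one contraction, the anticanonical
class can fail to be ample only if $\Delta$ is the norm of a function on
$\overline C$. The zeros of that function would sum to zero, and we choose
$\Delta$ so that such a relation forces a rational point of order 2
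(Lemma~\ref{lem:notnorm}). This one argument proves ampleness for all seven
types and all fields. It replaces the analysis of negative curves, the
elementary transformations, the twists, the results in degree 2, the descent
and the searches. Besides basic facts on surfaces and elliptic curves, we need
only Hilbert reciprocity. From \cite{Trip} we take only the numbering in
Table~\ref{tab:types}.

Several ingredients have earlier sources. Conic bundles with eight singular
fibers are used to study surfaces of degree 1 in \cite{BMS} and \cite{KM}.
Writing a given polynomial as a square plus a remainder of small degree is a
device of Mestre \cite{Mes}, of which Lemma~\ref{lem:coefficients} is a
variant. Testing ampleness with the group law of an anticanonical curve is
classical; see \cite{Shi}, and over finite fields \cite[\S5.2]{BFL} and
\cite{Kar2}, where the curve is cuspidal.

\subsection{Organization of the paper}

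Section~\ref{sec:background} collects standard facts.
Section~\ref{sec:types} describes the seven types and proves the non-existence
statements. Section~\ref{sec:existence} constructs the surfaces and concludes
the proof of Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Conic bundles}

By a \term{conic bundle} we mean a morphism from a smooth projective surface to
$\PP^1$ whose geometric fibers are smooth conics, apart from finitely many
pairs of distinct lines. These lines are $(-1)$-curves. A singular fiber above
a closed point is \term{split} if both lines are defined over the residue
field, and \term{non-split} otherwise. The only point of a non-split fiber over
the residue field is its node.

In every characteristic, the discriminant of the form
$Q=aw^2+bx^2+cz^2+dxz+ewz+hwx$ is
\[
\disc Q=c(h^2-4ab)+ad^2+be^2-deh.
\]
It is invariant under substitutions of determinant 1. Over a field, it is
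nonzero exactly when the conic $Q=0$ is smooth.

\begin{lemma}\label{lem:simplezero}
Let $Q$ have coefficients in $\Fbar_q[s]$, and suppose that $\disc Q$ has a
simple zero at $s=0$. Then the fiber $s=0$ of the surface $Q=0$ is a pair of
distinct lines, and the surface is smooth along it.
\end{lemma}

\begin{proof}
Move a singular point of the fiber to $(w:x:z)=(0:0:1)$. Then $s$ divides $c$,
$d$ and $e$, so $\disc Q\equiv c(h^2-4ab)\pmod{s^2}$. Hence $h^2-4ab$ does not
vanish at $0$, so the fiber is a pair of distinct lines. Also $c$ has a simple
zero at $0$, so the surface is smooth at the node.
\end{proof}

\begin{theorem}[{Hilbert reciprocity, see \cite[\S14.6]{Voi}}]
\label{thm:reciprocity}
For a smooth conic over $\F_q(t)$, the number of places at which it has no
point over the completion is finite and even.
\end{theorem}

\begin{corollary}[{cf.\ \cite[Corollary 2.10]{Ryb}}]\label{cor:even}
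A conic bundle over $\F_q$ has non-split fibers above an even number of closed
points.
\end{corollary}

\begin{proof}
By Hensel's lemma and the smoothness of the surface, the generic fiber has a
local point at a place exactly when the fiber there has a smooth point over the
residue field. Over a finite field this fails only for the non-split fibers.
\end{proof}

\subsection{Del Pezzo surfaces of degree 1}\label{sec:dP}

Let $X$ be a del Pezzo surface of degree 1 over $\F_q$. The lattice
$\Pic(\overline X)$ has rank 9 and $|-K_X|$ is a pencil \cite[III.3]{Kol}. As
$-K_X$ is ample with square 1, each member of the pencil is geometrically
integral, of arithmetic genus 1. The pencil has a single base point
$B\in X(\F_q)$, at which all members are smooth.

Minimality and the Picard rank of $X$ depend only on its type. A minimal $X$
has a conic bundle exactly when its Picard rank is 2, and any conic bundle on
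$X$ has seven singular geometric fibers \cite[Theorems 1 and 3]{Isk}. Denote
them by $L_j+L_j'$, put $\delta_j=L_j-L_j'$, and let $F$ be the class of a
fiber. The $\delta_j$ have square $-4$ and are orthogonal to each other, to
$K_X$ and to $F$. So $K_X,F,\delta_1,\dots,\delta_7$ is a basis of
$\Pic(\overline X)\otimes\Q$. Up to isometry, the triple
$(\Pic(\overline X),K_X,F)$ does not depend on $X$. Its automorphism group is
$W(D_7)$, the group of signed permutations of the $\delta_j$ with an even
number of sign changes \cite[\S2.2]{MT}.

\subsection{Elliptic curves}\label{sec:elliptic}

Let $C$ be an elliptic curve over $\F_q$. The points of a principal divisor on
$\overline C$, counted with multiplicity, sum to zero in the group law
\cite[III.3.5]{Sil}. Write $\#C(\F_{q^m})=q^m+1-a_m$, and put $a_0=2$. Hasse's
theorem \cite[\S V.2]{Sil} gives
\begin{equation}\label{eq:hasse}
|a_m|\le 2q^{m/2},\qquad a_{m+1}=a_1a_m-qa_{m-1}.
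\end{equation}

\section{Classification and non-existence over small fields}\label{sec:types}

\subsection{The seven types}

\begin{lemma}\label{lem:minimal}
A del Pezzo surface $X$ of degree 1 over $\F_q$ with a conic bundle is minimal
if and only if all its singular fibers are non-split.
\end{lemma}

\begin{proof}
The Galois orbit of a line in a split fiber can be contracted. Conversely,
suppose that all singular fibers are non-split. Each one, above a point of
degree $m$, contributes an $m$-cycle with sign $-1$ to the action of Frobenius
on the $\delta_j$. Hence every invariant class lies in $\Q K_X+\Q F$.

Suppose that $D=-aK_X-bF$ is an invariant sum of $k\ge1$ disjoint
$(-1)$-curves. Then $a=D\cdot L_1$ is an integer, $a-2b=k$, and $a^2-4ab=-k$.
It follows that $(a-k)^2=k^2+k$. This is impossible, since $k^2+k$ lies
strictly between two consecutive squares.
\end{proof}

For minimal $X$, the degrees of the points below the singular fibers thus form
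a partition $\lambda$ of 7, with an even number of parts by
Corollary~\ref{cor:even}. The type of $X$ determines $\lambda$, because
Frobenius has characteristic polynomial $(T-1)^2\prod_{m\in\lambda}(T^m+1)$.
Conversely, $\lambda$ determines Frobenius up to conjugation by a signed
permutation $\gamma$, and one of $\pm\gamma$ lies in $W(D_7)$ because 7 is odd.
So $\lambda$ determines the type. Table~\ref{tab:types} lists the seven
partitions with the numbers of the corresponding types, as in
\cite[Table 1]{Trip}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc}
Type & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
$\lambda$ & $(1,1,1,1,1,2)$ & $(1,1,2,3)$ & $(1,2,2,2)$ & $(1,1,1,4)$
& $(1,6)$ & $(2,5)$ & $(3,4)$
\end{tabular}
\medskip
\caption{Degrees of the points below the singular fibers.}
\label{tab:types}
\end{table}

\subsection{Non-existence}

\begin{proposition}\label{prop:nonexistence}
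Type 1 does not occur for $q\le4$, and types 2, 3 and 4 do not occur for $q=2$.
\end{proposition}

\begin{proof}
Let $X$ be of one of these types. The base point $B$ lies on no $(-1)$-curve
$L$. Otherwise the anticanonical curve through a second point of $L$ would meet
$L$ twice, whereas $-K_X\cdot L=1$. So $B$ lies on a smooth fiber, above some
$t_0\in\PP^1(\F_q)$, and at most $q$ parts of $\lambda$ are equal to 1. This
excludes type 1 for $q\le4$ and type 4 for $q=2$. Type 3 is excluded for $q=2$
because $\PP^1_{\F_2}$ has only one point of degree 2.

Now let $X$ be of type 2 over $\F_2$. The fibers above the other two rational
points $t_1,t_2$ and above the point of degree 2 are non-split. Let $D$ be the
anticanonical curve through the node $P$ of the fiber above $t_1$. It is
defined over $\F_2$. It is smooth along the singular fibers, since it meets
each line with intersection number 1. It is also smooth along the fiber above
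$t_0$, since $D\cdot F=2$ and this fiber contains the smooth point $B$ of $D$.
A singular point of $D$ would be unique, hence rational, and would lie on one
of these fibers. So $D$ is an elliptic curve.

The set $D(\F_2)$ contains $B$ and $P$, and has at most $2+1+1$ elements. Hence
$|a_1|\le1$, and $\#D(\F_4)=9-a_1^2\ge8$ by \eqref{eq:hasse}. On the other
hand, $D(\F_4)$ has at most two points above each of $t_0$ and $t_2$, and only
$P$ above $t_1$. Above each of the two remaining points of $\PP^1(\F_4)$ it can
contain only the node. Thus $\#D(\F_4)\le7$, a contradiction.
\end{proof}

\section{Existence of del Pezzo surfaces of the seven types}
\label{sec:existence}

\subsection{The elliptic curve and the discriminant}

Put $\eps=0$ if $q$ is odd and $\eps=1$ if $q$ is even. Let $g\in\F_q[t]$ have
degree 3, and assume that $g$ is irreducible if $q$ is odd. Then
\[
C\colon\quad y^2+\eps y=g(t)
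\]
is an elliptic curve, with its origin at infinity. Negation is
$(t,y)\mapsto(t,-y-\eps)$, so \emph{$C(\F_q)$ has no point of order 2}. The
norm of a function $u(t)+v(t)y$ down to the $t$-line is
\[
N(u,v)=u^2-\eps uv-gv^2.
\]

\begin{definition}
A closed point of the affine $t$-line, with root $\theta$, is \term{split} if
$y^2+\eps y=g(\theta)$ has two solutions in $\F_q(\theta)$, and \term{inert} if
it has none. The only other case is the point $g=0$ for odd $q$.
\end{definition}

\begin{notation}\label{not:data}
Let $t_0\in\F_q$ be a split point. Let $S$ be a set of an even number of closed
points of $\PP^1$, of total degree 7, each of which is inert or equal to
$\infty$. Let $\Delta\in\F_q[t]$ be a squarefree polynomial whose zeros are
$t_0$ and the finite points of $S$. It has degree 7 if $\infty\in S$, and
degree 8 otherwise. If $q$ is odd, we scale $\Delta$ so that
\[
\Delta\equiv u_0^2\pmod g\qquad\text{for some $u_0\in\F_q[t]$ with }\deg u_0\le2.
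\]
This is possible because a non-square of $\F_q$ remains a non-square in the
cubic extension $\F_q[t]/(g)$.
\end{notation}

The first lemma will give ampleness, and the second will give the equation of
the surface.

\begin{lemma}\label{lem:notnorm}
There are no $u,v\in\Fbar_q[t]$ with $\Delta=N(u,v)$.
\end{lemma}

\begin{proof}
Otherwise the function $u+vy$ on $\overline C$ has one simple zero $P_\theta$
above each root $\theta$ of $\Delta$, no other zeros, and its only pole at the
origin. Hence $\sum_\theta P_\theta=0$. Let $\phi$ be the Frobenius
endomorphism of $C$. We have $\phi(P_{t_0})=P_{t_0}$, while
$\phi^m(P_\theta)=-P_\theta$ if $\theta$ is inert of degree $m$. Applying
$\prod_{m=1}^{7}(\phi^m+1)$ to the relation gives $2^7P_{t_0}=0$. But $P_{t_0}$
is a nonzero element of $C(\F_q)$, which has odd order.
\end{proof}

\begin{lemma}\label{lem:coefficients}
There are $u,v,r\in\F_q[t]$ with $\deg u\le4$, $\deg v\le2$ and $\deg r\le4$
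such that
\[
\Delta=N(u,v)-(\eps^2+4g)\,r.
\]
\end{lemma}

\begin{proof}
For odd $q$ we need $N(u,v)-\Delta$ to be a multiple of $g$ of degree at most
7. For even $q$ we need it to have degree at most 4.

Suppose that $\deg\Delta=7$. For odd $q$, take $u=u_0$ and $v=0$. For even $q$,
write $g=\sum g_it^i$, and take $u=\beta t^3$ and $v=\alpha t^2+\gamma t$. The
coefficients of $t^7,t^6,t^5$ in $N(u,v)$ are
\[
g_3\alpha^2,\qquad \beta^2+g_2\alpha^2,\qquad
g_3\gamma^2+\alpha\beta+g_1\alpha^2.
\]
Every element of $\F_q$ is a square, so we can choose $\alpha$, $\beta$,
$\gamma$ in turn to match the coefficients of $\Delta$.

Suppose that $\deg\Delta=8$, and consider the conic $N(U,V)=\Delta Z^2$ over
$\F_q(t)$. At a split place every element is a local norm. At an inert place
the local norms are the elements of even valuation. At the place $g=0$, for odd
$q$, the element $\Delta$ is a square by Hensel's lemma. So the finite places
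at which the conic has no point are exactly those of $S$. Their number is even,
so by Theorem~\ref{thm:reciprocity} the conic has a point over $\F_q((1/t))$.
In that field
\[
\deg N(U,V)=\max(2\deg U,\ 2\deg V+3).
\]
Thus $Z\ne0$, and we obtain $\Delta=N(U,V)$ with $\deg U=4$ and $\deg V\le2$.

For odd $q$, take $v=0$ and $u=u_0+ctg$, where $c\in\F_q$ is chosen so that $u$
and $U$ have the same leading term. For even $q$, let $u$ and $v$ be the
polynomial parts of $U$ and $V$. This changes each of $U^2$, $UV$ and $gV^2$
only in degrees at most 3.
\end{proof}

\subsection{Construction of the surface}

\begin{proposition}\label{prop:construction}
For $t_0$ and $S$ as in Notation~\ref{not:data}, there is a minimal del Pezzo
surface of degree 1 over $\F_q$ with a conic bundle whose singular fibers lie
exactly above $S$.
\end{proposition}

\begin{proof}
Take $u,v,r$ from Lemma~\ref{lem:coefficients}, and consider the equation
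\begin{equation}\label{eq:surface}
w^2+\eps xw-gx^2=z\,(ux+vw+rz).
\end{equation}
Homogenize $\eps,v$ to binary forms of degree 2, and $g,u,r$ to binary forms of
degree 4. Then \eqref{eq:surface} defines a double cover $Y$ of
$\PP^1_t\times\PP^1_{(x:z)}$, with $w$ the fiber coordinate of $\cO(2,1)$. We
examine its two projections.

\emph{The first projection.} Its fibers are the conics \eqref{eq:surface} in
the coordinates $(w:x:z)$. Their discriminant is
$N(u,v)-(\eps^2+4g)r=\Delta$, regarded as a binary form of degree 8. By
Lemma~\ref{lem:simplezero}, $Y$ is smooth and is a conic bundle, with singular
fibers exactly above $S\cup\{t_0\}$.

Above a finite root $\theta$ of $\Delta$, the line $z=0$ meets the fiber in the
two distinct points $(y:1:0)$ with $y^2+\eps y=g(\theta)$, one on each
component. So the fiber above $t_0$ is split, and those above the finite points
of $S$ are non-split. If $\infty\in S$, then the fiber above $\infty$ is
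non-split too, by Corollary~\ref{cor:even}.

\emph{The second projection.} Let $G$ be the class of a fiber. By adjunction,
$K_Y$ is the pullback of $\cO(-2,-2)\otimes\cO(2,1)=\cO(0,-1)$, so $K_Y=-G$. We
claim that every geometric fiber is integral. The fiber $z=0$ is $C$. Suppose
that the fiber above $(x_0:1)$ is not integral. Then \eqref{eq:surface}, with
$(x,z)=(x_0,1)$, has a root $w=W$ in $\Fbar_q(t)$. It lies in $\Fbar_q[t]$,
since the equation is monic in $w$. The substitution
\[
(w,x,z)\longmapsto(w+Wz,\ x+x_0z,\ z)
\]
has determinant 1. It turns \eqref{eq:surface} into an equation of the same
shape, with the same $\eps$ and $g$, with new coefficients
$u',v'\in\Fbar_q[t]$, and with $r'=0$. Comparing discriminants gives
$\Delta=N(u',v')$, contrary to Lemma~\ref{lem:notnorm}. This proves the claim.

\emph{The contraction.} Let $L$ be one of the two lines above $t_0$. It is a
$(-1)$-curve defined over $\F_q$, with $G\cdot L=1$. Contracting it gives a
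conic bundle $X$ over $\F_q$ whose singular fibers lie exactly above $S$ and
are all non-split. The pullback of $-K_X$ is $G+L$, so $K_X^2=1$.

Let $\Gamma\ne L$ be an integral curve on $\overline Y$. Both $G\cdot\Gamma$
and $L\cdot\Gamma$ are non-negative. If $G\cdot\Gamma=0$, then by the claim
$\Gamma$ is a whole fiber of the second projection, so $L\cdot\Gamma=1$. Hence
$(G+L)\cdot\Gamma>0$ in all cases, and $-K_X$ is ample by the Nakai--Moishezon
criterion. Finally, $X$ is minimal by Lemma~\ref{lem:minimal}.
\end{proof}

\subsection{Choice of the elliptic curve}

It remains to find curves $C$ with enough inert points. Let $i_m$ be the number
of inert points of degree $m$, and let $a_m$ be as in \S\ref{sec:elliptic}.

\begin{lemma}\label{lem:count}
We have $i_1=(q+a_1)/2$ and $i_2=(q^2-2q+a_1^2)/4$. If $q\ge3$, then
$i_3,i_4,i_5,i_6$ are positive.
\end{lemma}

\begin{proof}
An element $\theta\in\F_{q^m}$ of degree $d$ has no point of $C(\F_{q^m})$
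above it exactly when it is inert and $m/d$ is odd. Let $\rho_m$ be the number
of elements with exactly one point above them. Then $\rho_m=3$ if $q$ is odd
and $3\mid m$, and $\rho_m=0$ otherwise. Counting $C(\F_{q^m})$ gives
\begin{equation}\label{eq:count}
2\sum_{d\mid m,\ m/d\text{ odd}}d\,i_d=q^m+a_m-\rho_m.
\end{equation}
As $a_2=a_1^2-2q$, the two formulas follow. For $3\le m\le6$ the sum has at
most one term with $d<m$, and that term is at most $q^d\le q^{m/3}$. By
\eqref{eq:hasse} we get $2m\,i_m\ge q^m-2q^{m/2}-2q^{m/3}-3$, which is positive
when $q^m\ge27$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The non-existence statements are Proposition~\ref{prop:nonexistence}. For
existence we apply Proposition~\ref{prop:construction}. A split point
$t_0\in\F_q$ exists when $i_1<q$. Given a partition $\lambda$ in
Table~\ref{tab:types}, we form $S$ by using $\infty$ for one part equal to 1,
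if there is such a part, and distinct inert points for all other parts. When
$i_2,\dots,i_6$ are positive, the only further requirements are
\[
i_1\ge4\ \text{ (type 1)},\qquad i_1\ge1\ \text{ (type 2)},\qquad
i_2\ge3\ \text{ (type 3)},\qquad i_1\ge2\ \text{ (type 4)}.
\]

Let $q\ge7$, and take any cubic $g$, irreducible if $q$ is odd. The split and
inert points of degree 1 are interchanged if we multiply $g$ by a non-square
($q$ odd), or add to it a constant of absolute trace 1 ($q$ even). So we may
assume that $i_1\ge q/2$, and then $i_1\ge4$. By Lemma~\ref{lem:count} we have
$i_2\ge3$ and $i_3,\dots,i_6\ge1$. Also $i_1<q$, since $a_1\le2\sqrt q<q$.
Hence all seven types occur.

For $q\le5$ we use the curves in Table~\ref{tab:curves}, where
$\omega\in\F_4\setminus\F_2$. In each row $i_1$ is read off from the values of
$g$ on $\F_q$, and Lemma~\ref{lem:count} then gives $a_1$ and $i_2$. For odd
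$q$ the values are nonzero, so $g$ is irreducible.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|c|r|c|l|}
\hline
$q$ & $C$ & Values of $g$ & $i_1$ & $a_1$ & $i_2$ & Types obtained\\ \hline
5 & $y^2=t^3-t+2$ & $2,2,3,1,2$ & 4 & $3$ & 6 & 1, 2, 3, 4, 5, 6, 7\\
4 & $y^2+y=\omega t^3$ & $0,\omega,\omega,\omega$ & 3 & $2$ & 3
  & 2, 3, 4, 5, 6, 7\\
3 & $y^2=t^3+t^2+2$ & $2,1,2$ & 2 & $1$ & 1 & 2, 4, 5, 6, 7\\
3 & $y^2=t^3-t+1$ & $1,1,1$ & 0 & $-3$ & 3 & 3, 5, 6, 7\\
2 & $y^2+y=t^3+t$ & $0,0$ & 0 & $-2$ & 1 & 5, 6, 7\\ \hline
\end{tabular}
\medskip
\caption{The elliptic curves for $q\le5$.}
\label{tab:curves}
\end{table}

Every row has $i_1<q$. For $q\ge3$ the numbers $i_3,\dots,i_6$ are positive by
Lemma~\ref{lem:count}. For $q=2$, the recursion \eqref{eq:hasse} gives
$(a_3,a_4,a_5,a_6)=(4,-8,8,0)$, and \eqref{eq:count} gives
$(i_3,i_4,i_5,i_6)=(2,1,4,5)$. So each row yields the types in its last column,
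and these are all the remaining cases.
\end{proof}

\begin{example}
Let $q=2$, $g=t^3+t$ and $t_0=0$. The points defined by $t^3+t+1$ and
$t^4+t+1$ are inert, and
\[
\Delta=t(t^3+t+1)(t^4+t+1)=(t^4+t^3)^2+(t^4+t^3+t).
\]
Contracting a line above $t=0$ on the surface
\[
w^2+xw=(t^3+t)x^2+(t^4+t^3)xz+(t^4+t^3+t)z^2
\]
therefore gives a del Pezzo surface of degree 1 and type 7 over $\F_2$.
\end{example}

\end{document}
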